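\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fin}{\mathrm{F}_\infty}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Groups with boundedly many cells]{Embeddings into groups with boundedly many cells in each dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper asks how many cells are needed in the higher-dimensional form of Higman's embedding theorem. We prove that every group of type $\Fin$ embeds in a group which has a classifying space with finite $3$-skeleton and exactly four cells in each dimension $n\geqslant 4$. Combined with the recent construction of a universal group of type $\Fin$, this gives a single group that contains all finitely presented groups and has a bounded number of cells in each dimension. The construction preserves solvability of the word problem. Hence the exponential bound on the number of cells, which every group with a finite complete rewriting system satisfies, cannot obstruct embeddings into such groups.
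\end{abstract}

\subjclass[2020]{20J05, 20F65, 20F10, 57M07}

\keywords{classifying space, Higman embedding theorem, finiteness properties, labelled Thompson group, ascending HNN extension, complete rewriting system}

\maketitle

\tableofcontents

\section*{Introduction}

A recurring theme in combinatorial group theory is that a finiteness condition may be very restrictive for a group and yet say little about its subgroups. The model result is Higman's theorem \cite{Hig}: every finitely generated, recursively presented group embeds in a finitely presented one. It is natural to ask how far this extends. For conditions on classifying spaces, the first question is whether every finitely presented group embeds in a group of type $\Fin$, that is, a group having a classifying space with finitely many cells in each dimension.

A second question concerns the number of these cells. Brown and Geoghegan \cite{BG} showed that Thompson's group $F$, although of infinite cohomological dimension, has a classifying space with just two cells in each positive dimension. Let us say that a group is \emph{of bounded type} if it has a classifying space in which the number of $n$-cells is bounded independently of $n$. One may then ask:
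\begin{quote}
\emph{Does every finitely presented group embed in a group of bounded type, or at least in a group whose number of $n$-cells grows at most exponentially?}
\end{quote}

This question is tied to an old problem on rewriting systems. It asks whether every finitely presented monoid, or group, with solvable word problem embeds in one with a finite complete rewriting system; see \cite{Bau,OK} for the case of monoids. By the work of Anick \cite{An}, Squier \cite{Sq} and Brown \cite{Bro92}, a group with such a system has a classifying space with at most $C^n$ cells in dimension $n$, for some constant $C$. A positive solution for groups therefore requires an embedding theorem with an exponential bound. Conversely, a group admitting no such embedding would solve the problem negatively.

\bigskip

The first question, part of Question~8.7 in Bestvina's list \cite{Bes}, was answered only recently. Fournier-Facio and Zaremsky \cite{FFZ} reduced it to a homological embedding problem and showed that Higman's rope trick does not solve it. Bartholdi and Mikhailov \cite{BM} constructed, for each finite $n$, a group of type $\mathrm{F}_n$ containing all finitely presented groups. OpenAI constructed such a group of type $\Fin$ \cite{OA1}, and showed that finitely generated groups with solvable word problem embed in simple groups of type $\Fin$ \cite{OA2}. In a related direction, Palmer and Wu \cite{PW} proved that labelled Thompson groups are acyclic, and Wu, Wu, Zhao and Zhou \cite{WWZZ} established their finiteness properties.

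None of these theorems bounds the number of cells. The one estimate known to us is \cite[Remark~5.2]{BM}, where the number of new generators needed in one step is quadratic in the ranks of the lower terms of a resolution.

\bigskip

In this paper we answer the second question positively, in its strong form. For a group $H$ of type $\Fin$ we describe an explicit overgroup $\Gamma(H)$ and show that it has a classifying space with finite $3$-skeleton and \emph{exactly four cells in each dimension $n\geqslant4$} (Theorem~\ref{Thm: main}). With \cite{OA1}, it follows that one group of bounded type contains every finitely presented group. With \cite{OA2}, it follows that every finitely generated group with solvable word problem embeds in a group of bounded type with solvable word problem (Corollary~\ref{Cor: embeddings}).

We should say what is not achieved. We do not construct complete rewriting systems, and the embedding problem for them is not settled here. What we show is that counting cells cannot refute it. We have not found the quantitative question stated in print.

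The proof has three steps. After inverting a prime, commuting finite subgroups provide projective modules so thin that any prescribed number of them fit inside a free module of rank one. In an ascending HNN extension, all other generators of a resolution can be cancelled in pairs, and the resulting resolutions can be spliced into one with cyclic terms in degrees $\geqslant 2$. Finally, the resolutions for the primes $2$ and $3$ are patched, at the cost of a direct factor $\ZZ$.

Several ingredients have precedents. Ascending HNN extensions are used to improve finiteness properties in \cite{FFZ,BM,OA1}, and commuting subgroups are used to kill homology in \cite{BDH}. The passage from $1-ba$ to $1-ab$ is the chain version of Mather's mapping torus trick \cite{Mat}, and the cancellation is that of algebraic Morse theory \cite{Sk}. Our idempotents are of the kind used for lamplighter groups in \cite{DS}. Assembling an integral resolution from local ones goes back to Swan \cite{Sw}.

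\bigskip

The paper is laid out as follows. Section~\ref{Sec: prelim} fixes conventions and records two standard lemmas. Section~\ref{Sec: HNN} treats resolutions of ascending HNN extensions. The facts we need about labelled Thompson groups are collected in Section~\ref{Sec: Thompson}. Thin modules are introduced in Section~\ref{Sec: thin}, where they give small resolutions with one prime inverted. Section~\ref{Sec: main} passes to integer coefficients and proves the embedding theorems. The computation behind the patching step is deferred to Appendix~A.

\section{Preliminaries}\label{Sec: prelim}

Modules are left modules, and complexes are concentrated in non-negative degrees. Let $G$ be a group and $R$ a commutative ring. A \emph{resolution over $RG$} means a projective resolution $P\to R$ of the trivial module. Its differential is denoted by $d$. A group of type $\Fin$ has a resolution over $\ZZ G$ by finitely generated free modules with $P_0=\ZZ G$. We call $G$ \emph{acyclic} if $H_n(G;\ZZ)=0$ for all $n\geqslant1$.

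Let $\varphi$ be an endomorphism of $G$, extended linearly to $RG$. An additive map $\alpha$ between $RG$-modules is \emph{$\varphi$-semilinear} if $\alpha(ax)=\varphi(a)\alpha(x)$ for all $a\in RG$. A \emph{chain lift} of $\varphi$ is a $\varphi$-semilinear chain map $P\to P$ that commutes with the augmentation. Chain lifts exist by the comparison theorem \cite[I.7]{Bro}.

\begin{lem}\label{Lem: splice}
Let $n\geqslant1$ and let $Q_n\to\cdots\to Q_0\to R\to0$ be an exact sequence of $RG$-modules with all $Q_i$ projective. Put $Z=\ker(Q_n\to Q_{n-1})$. If $Q'$ is any resolution over $RG$, then $Z$ is a quotient of $Q_n\oplus Q'_{n+1}$.
\end{lem}

\begin{proof}
Extend the sequence to a resolution $Q$. Choose comparison maps $u\colon Q\to Q'$ and $v\colon Q'\to Q$, and a homotopy $h$ with $1-vu=dh+hd$. The maps $dh\colon Q_n\to Q_n$ and $dv\colon Q'_{n+1}\to Q_n$ take values in $Z$. If $z\in Z$, then $u(z)$ is a cycle, say $u(z)=dq$. Hence
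\[ z=dh(z)+vu(z)=dh(z)+dv(q). \qedhere\]
\end{proof}

The next lemma is a standard way of realising a resolution by a complex; compare \cite{Wall}.

\begin{lem}\label{Lem: realise}
Let $\Gamma$ be a finitely presented group and let $F$ be a resolution over $\ZZ\Gamma$ with $F_n$ free of finite rank $r_n$. Then $\Gamma$ has a classifying space with finite $3$-skeleton and exactly $r_n$ cells in each dimension $n\geqslant4$.
\end{lem}

\begin{proof}
Let $X$ be a finite presentation complex of $\Gamma$, and put $K=\ker(F_2\to F_1)$. Compare $F$ with the cellular chain complex of the universal cover of $X$. Schanuel's lemma \cite[VIII.4]{Bro} gives integers $a,b\geqslant 0$ with
\[\pi_2(X)\oplus(\ZZ\Gamma)^a\cong K\oplus(\ZZ\Gamma)^b.\]
Let $X^2$ be the wedge of $X$ with $a$ two-spheres, so that $\pi_2(X^2)\cong K\oplus(\ZZ\Gamma)^b$. There is then an exact sequence
\[\cdots\to F_5\to F_4\to F_3\oplus(\ZZ\Gamma)^b\to\pi_2(X^2)\to0.\]
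Attach $3$-cells along the images of a basis of $F_3\oplus(\ZZ\Gamma)^b$. The universal cover of the resulting complex $X^3$ is $2$-connected. By the Hurewicz theorem, $\pi_3(X^3)$ is therefore identified with $\ker(F_3\to F_2)$, which is the image of $F_4$. Attach $4$-cells along the images of a basis of $F_4$, and continue in the same way. The union is an aspherical complex with the stated cells.
\end{proof}

\section{Resolutions of ascending HNN extensions}\label{Sec: HNN}

In this section we show that the size of a resolution of an ascending HNN extension is governed by the modules through which a chain lift factors, and not by the resolution of the base group.

\subsection{Cancellation in a mapping cone}

The mapping cone of a chain map $f\colon P\to P$ has terms $C_n=P_n\oplus P_{n-1}$ and differential $D(x,y)=(dx+fy,-dy)$.

\begin{lem}\label{Lem: cancel}
Let $P$ be a complex of modules over a ring and $\Theta\colon P\to P$ a chain map. Suppose that $\Theta_n=b_na_n$ for homomorphisms $a_n\colon P_n\to S_n$ and $b_n\colon S_n\to P_n$. Then the cone of $1-\Theta$ is quasi-isomorphic to a complex whose $n$-th term is $S_n\oplus S_{n-1}$, where $S_{-1}=0$.
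\end{lem}

No compatibility between the maps $a_n$, $b_n$ and the differential is assumed.

\begin{proof}
Add to the cone the contractible complex with terms $S_n\oplus S_{n-1}$ and differential $(s,s')\mapsto(s',0)$. The sum $C'$ has terms
\[C'_n=(P_n\oplus S_n)\oplus(P_{n-1}\oplus S_{n-1}).\]
We call the two bracketed summands the first and the second block. The component of the differential from the second block of $C'_{n+1}$ to the first block of $C'_n$ is the middle matrix in the identity
\[
\begin{pmatrix}1&b_n\\0&1\end{pmatrix}
\begin{pmatrix}1-b_na_n&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a_n&1\end{pmatrix}
=\begin{pmatrix}1&b_n\\a_n&1\end{pmatrix}.
\]
The outer matrices are automorphisms of these two blocks, and different values of $n$ involve different blocks. After conjugating the differential $D$ by these automorphisms, we may thus assume that the component is the right-hand side for every $n$.

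Let $B_{n+1}$ be the copy of $P_n$ in the second block of $C'_{n+1}$, and put $B_0=0$. Then $D$, followed by the projection onto the copy of $P_n$ in the first block of $C'_n$, is an isomorphism on $B_{n+1}$. So $D$ is injective on $B_{n+1}$ and
\[C'_n=B_n\oplus D(B_{n+1})\oplus S_n\oplus S_{n-1}.\]
The modules $B_n\oplus D(B_{n+1})$ form an acyclic subcomplex of $C'$. The quotient by it is the required complex.
\end{proof}

\subsection{Ascending HNN extensions}

For an injective endomorphism $\varphi$ of a group $G$, write
\[G*_\varphi=\langle G,t\mid t^{-1}gt=\varphi(g),\ g\in G\rangle.\]
This group contains $G$, and it is of type $\Fin$ when $G$ is. For $\varphi=\mathrm{id}$ it is $G\times\ZZ$.

\begin{prop}\label{Prop: torus}
Put $E=G*_\varphi$. Let $P$ be a resolution over $RG$ and $\Theta$ a chain lift of $\varphi$. Suppose that $\Theta_n=\beta_n\alpha_n$ for each $n$, where $S_n$ is a projective $RG$-module, $\alpha_n\colon P_n\to S_n$ is $\varphi$-semilinear and $\beta_n\colon S_n\to P_n$ is linear. Then there is a resolution over $RE$ whose $n$-th term is
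\[RE\ot_{RG}(S_n\oplus S_{n-1}).\]
\end{prop}

\begin{proof}
Since $RE$ is free over $RG$, the complex $\widetilde P=RE\ot_{RG}P$ is a projective resolution of $R[E/G]$. As $gt=t\varphi(g)$, the formula
\[\widetilde\Theta(x\ot y)=xt\ot\Theta(y)\]
defines an $RE$-linear chain map $\widetilde P\to\widetilde P$. On $R[E/G]$ it induces $xG\mapsto xtG$. This raises the exponent sum of $t$ by one, so $1-\widetilde\Theta$ is injective on $R[E/G]$. Its cokernel is $R$, because $G$ and $t$ generate $E$. Hence the cone of $1-\widetilde\Theta$ is a resolution over $RE$.

The map $\widetilde\Theta_n$ is the composite of two linear maps,
\[\widetilde P_n\to RE\ot_{RG}S_n,\quad x\ot y\mapsto xt\ot\alpha_n(y),\]
and $1\ot\beta_n$. Now apply Lemma~\ref{Lem: cancel}.
\end{proof}

\section{Labelled Thompson groups}\label{Sec: Thompson}

In this section we recall the groups to which Proposition~\ref{Prop: torus} will be applied.

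Let $\frakC=\{0,1\}^{\mathbb N}$ be the Cantor set. For a finite binary word $w$, the \emph{cone} $w\frakC$ consists of the sequences beginning with $w$. Thompson's group $V$ is the group of homeomorphisms of $\frakC$ that act by a replacement of prefixes on each cone of some finite partition. It is simple, it contains elements of orders $2$ and $3$, and it acts transitively on the proper cones; see \cite{CFP}.

\begin{defn}
Let $H$ be a group and $C(\frakC,H)$ the group of locally constant maps $\frakC\to H$. The \emph{labelled Thompson group} of $H$ is
\[V(H)=C(\frakC,H)\rtimes V.\]
\end{defn}

The constant maps form a copy of $H$ in $V(H)$. Groups of this kind originate in \cite{Tho}. We use two results about them.

\begin{thm}\label{Thm: VH}
Let $H$ be a group.
\begin{itemize}
\item[(i)] \textup{(\cite{WWZZ})} If $H$ is of type $\mathrm F_n$, then so is $V(H)$. In particular, this holds for type $\Fin$.
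\item[(ii)] \textup{(\cite{PW})} The group $V(H)$ is acyclic.
\end{itemize}
\end{thm}

\begin{lem}\label{Lem: normal}
Every non-trivial element of $V$ generates $V(H)$ as a normal subgroup.
\end{lem}

\begin{proof}
The normal closure $N$ of such an element contains $V$, since $V$ is simple. For $h\in H$ and a non-empty word $w$, let $h_w$ be the map equal to $h$ on $w\frakC$ and to $1$ elsewhere. For fixed $h$, the elements $h_w$ are conjugate under $V$, so they have a common image $x$ in $V(H)/N$. From $h_w=h_{w0}h_{w1}$ we get $x=x^2$, so $x=1$. The elements $h_w$ generate $C(\frakC,H)$.
\end{proof}

For $j\geqslant1$ put $w_j=1^{j-1}0$. The cones $w_j\frakC$ are pairwise disjoint. Transporting labels and homeomorphisms along $\frakC\to w_j\frakC$, $x\mapsto w_jx$, and extending them trivially, we obtain injective endomorphisms $\psi_j$ of $V(H)$. They have two evident properties.
\begin{itemize}
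\item[(a)] The images of $\psi_i$ and $\psi_j$ commute for $i\neq j$.
\item[(b)] For $i\geqslant 2$, let $\tau_i\in V$ exchange the prefixes $w_1$ and $w_i$. Conjugation by $\tau_i$ interchanges $\psi_1$ and $\psi_i$ and fixes every other $\psi_j$.
\end{itemize}

\begin{defn}\label{Def: Gamma}
Put $\psi=\psi_1$ and
\[E(H)=V(H)*_\psi,\qquad \Gamma(H)=E(H)\times\ZZ.\]
\end{defn}

Thus $H\leqslant V(H)\leqslant E(H)\leqslant\Gamma(H)$. If $H$ is of type $\Fin$, so are the other three groups.

\section{Thin modules and resolutions with one prime inverted}\label{Sec: thin}

Throughout this section, $H$ is a group of type $\Fin$, $G=V(H)$ and $E=E(H)$. We fix $\ell\in\{2,3\}$ and put $R=\ZZ[1/\ell]$. Our aim is a resolution over $RE$ whose terms of degree $\geqslant2$ are direct summands of $RE$.

\subsection{Thin modules}

Choose $b\in V$ of order $\ell$ and put
\[e=\frac1\ell(1+b+\dots+b^{\ell-1}),\qquad e_j=\psi_j(e)\quad(j\geqslant1).\]
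By (a), the $e_j$ are commuting idempotents of $RG$. For $1\leqslant i\leqslant m$ define the idempotent
\[f_{i,m}=(1-e_i)\prod_{\substack{1\leqslant j\leqslant m\\ j\neq i}}e_j ,\]
and put $L_m=RE\,f_{1,m}$. By (b), $f_{i,m}$ is conjugate to $f_{1,m}$. Hence $RE\,f_{i,m}\cong L_m$ for all $i\leqslant m$.

\begin{defn}
An $RE$-module is \emph{thin} if it is isomorphic to a finite sum $L_{m_1}\oplus\dots\oplus L_{m_k}$ with $m_i\geqslant i$ for all $i$.
\end{defn}

\begin{lem}\label{Lem: thin}
Let $Q$ be a thin module.
\begin{itemize}
\item[(i)] The module $Q$ is isomorphic to a direct summand of $RE$.
\item[(ii)] For every $N\geqslant0$, the module $Q\oplus L_m^N$ is thin for all large $m$.
\end{itemize}
\end{lem}

\begin{proof}
Write $Q\cong L_{m_1}\oplus\dots\oplus L_{m_k}$ with $m_i\geqslant i$. Let $i<j\leqslant k$. Then $f_{i,m_i}$ has the factor $1-e_i$, while $f_{j,m_j}$ has the factor $e_i$ because $i<j\leqslant m_j$. So the idempotents $f_{i,m_i}$ are pairwise orthogonal. Their sum generates a direct summand of $RE$ isomorphic to $Q$. This proves (i). For (ii), take $m\geqslant k+N$.
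\end{proof}

\subsection{Factoring a chain lift}

Fix a resolution $P$ over $RG$ by finitely generated free modules with $P_0=RG$, obtained from such a resolution over $\ZZ G$ by inverting $\ell$. The point of the next proposition is that the numbers $N_n$ do not depend on $m$.

\begin{prop}\label{Prop: lift}
There are integers $N_1,N_2,\dots$ with the following property. For every $m\geqslant1$, there is a chain lift $\Theta$ of $\psi$ such that each $\Theta_n$ with $n\geqslant1$ is a $\psi$-semilinear map $P_n\to(RGf_{1,m})^{N_n}$ followed by a linear map to $P_n$.
\end{prop}

\begin{proof}
Let $I$ be the augmentation ideal of $RG$. We first construct a chain lift $\Xi$ of the identity with
\begin{equation}\label{Eq: Xi}
\Xi(P_n)\subseteq IP_n\qquad(n\geqslant1).
\end{equation}
Consider $\overline P=P/IP$. Since $G$ is acyclic and $\overline P_0=R$, the map $\overline P_1\to\overline P_0$ is zero and $\cdots\to\overline P_2\to\overline P_1\to0$ is an exact complex of free $R$-modules. It is therefore contractible. Lift a contracting homotopy to $RG$-linear maps $\sigma_n\colon P_n\to P_{n+1}$ for $n\geqslant1$, and put $\sigma_0=0$. Then $\Xi=1-d\sigma-\sigma d$ is the identity in degree $0$ and induces zero on $\overline P_n$ for $n\geqslant 1$. This gives \eqref{Eq: Xi}.

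Next, let $J$ be the two-sided ideal of $RG$ generated by $1-e$. It contains $1-b=(1-b)(1-e)$. The elements $g\in G$ with $1-g\in J$ form a normal subgroup, which is all of $G$ by Lemma~\ref{Lem: normal}. Hence $I\subseteq J$.

Let $n\geqslant1$ and let $(\xi_r)$ be a basis of $P_n$. This basis is finite. By \eqref{Eq: Xi} and the inclusion $I\subseteq J$, there are an integer $N_n$, elements $x_1,\dots,x_{N_n}\in P_n$ and coefficients $a_{ri}\in RG$ with
\begin{equation}\label{Eq: entries}
\Xi(\xi_r)=\sum_{i=1}^{N_n}a_{ri}\,(1-e)\,x_i\qquad\text{for all }r.
\end{equation}
Fix also a chain lift $\Psi$ of $\psi$. None of these choices involves $m$.

Now let $m\geqslant1$ and put $\epsilon=e_2e_3\cdots e_m$, an empty product being $1$. This element has augmentation $1$, and by (a) it commutes with $\psi(RG)$. Therefore
\[\Theta(x)=\epsilon\cdot\Psi(\Xi(x))\]
defines a chain lift of $\psi$. Since $\psi(1-e)\,\epsilon=f_{1,m}$, Equation~\eqref{Eq: entries} gives
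\[\Theta(\xi_r)=\sum_{i=1}^{N_n}\psi(a_{ri})\,f_{1,m}\,\Psi(x_i).\]
Let $\alpha_n\colon P_n\to(RGf_{1,m})^{N_n}$ be the $\psi$-semilinear map sending $\xi_r$ to $(\psi(a_{ri})f_{1,m})_i$. Let $\beta_n$ be the linear map $(y_i)_i\mapsto\sum_iy_i\Psi(x_i)$. Then $\Theta_n$ and $\beta_n\alpha_n$ are both $\psi$-semilinear and agree on a basis, so they are equal.
\end{proof}

\subsection{A resolution with thin terms}

\begin{thm}\label{Thm: local}
There is a resolution $Q$ over $RE$ such that $Q_0=RE$, the module $Q_1$ is the sum of $RE$ and a thin module, and $Q_n$ is thin for every $n\geqslant2$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{Prop: torus} to the chain lifts of Proposition~\ref{Prop: lift}, taking $S_0=P_0$. For every $m$ we obtain a resolution $Q^m$ over $RE$ with
\[Q^m_0=RE,\qquad Q^m_1=L_m^{N_1}\oplus RE,\qquad Q^m_n=L_m^{N_n+N_{n-1}}\quad(n\geqslant2).\]
No single $m$ need make all these terms thin, so we change $m$ from one degree to the next.

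Choose $m\geqslant\max(1,N_1+N_2)$ and let $Q$ agree with $Q^m$ in degrees $\leqslant2$. The terms $Q_0,Q_1,Q_2$ then have the required form. Suppose that $n\geqslant2$ and that an exact sequence $Q_n\to\cdots\to Q_0\to R\to0$ has been constructed, with terms of the required form. By Lemma~\ref{Lem: splice}, the kernel of $Q_n\to Q_{n-1}$ is a quotient of
\[Q_n\oplus Q^{m}_{n+1}=Q_n\oplus L_m^{N_{n+1}+N_n}\]
for every $m$. By Lemma~\ref{Lem: thin}(ii), this module is thin when $m$ is large. Take it as $Q_{n+1}$ and continue.
\end{proof}

\section{The embedding theorem}\label{Sec: main}

In this section we return to integer coefficients. The following proposition combines the information at the primes $2$ and $3$. Its proof is given in Appendix~A.

\begin{prop}\label{Prop: patch}
Let $E$ be a group with a resolution $P$ over $\ZZ E$ by finitely generated free modules, and let $s_0,s_1,\dots$ be positive integers. Suppose that for $\ell=2$ and for $\ell=3$ there is a resolution over $\ZZ[1/\ell]E$ whose $n$-th term is a direct summand of a free module of rank $s_n$, for all $n$. Then the identity of $E$ has a chain lift $\Phi\colon P\to P$ such that each $\Phi_n$ factors through $(\ZZ E)^{2s_n}$.
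\end{prop}

We can now prove the main result.

\begin{thm}\label{Thm: main}
Let $H$ be a group of type $\Fin$. Then $H$ embeds in $\Gamma=\Gamma(H)$, and the following statements hold.
\begin{itemize}
\item[(i)] There is a free resolution over $\ZZ\Gamma$ with ranks $1,5,6,4,4,4,\dots$.
\item[(ii)] The group $\Gamma$ has a classifying space with finite $3$-skeleton and exactly four cells in each dimension $n\geqslant4$. In particular, $\Gamma$ is of bounded type.
\item[(iii)] If $H$ has solvable word problem, then so has $\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
The group $E=E(H)$ is of type $\Fin$. Choose a resolution $P$ over $\ZZ E$ by finitely generated free modules with $P_0=\ZZ E$. By Theorem~\ref{Thm: local} and Lemma~\ref{Lem: thin}(i), Proposition~\ref{Prop: patch} applies with
\[s_0=1,\qquad s_1=2,\qquad s_n=1\quad(n\geqslant2).\]
It gives a chain lift $\Phi$ of the identity such that $\Phi_1$ factors through $(\ZZ E)^4$ and $\Phi_n$ factors through $(\ZZ E)^2$ for $n\geqslant2$. The map $\Phi_0$ factors through $P_0=\ZZ E$ itself. Apply Proposition~\ref{Prop: torus} with $\varphi=\mathrm{id}$. We obtain a free resolution for $E\times\ZZ=\Gamma$ with ranks
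\[1,\quad 4+1,\quad 2+4,\quad 2+2,\quad 2+2,\quad\dots.\]
This proves (i). As $\Gamma$ is finitely presented, (ii) follows from Lemma~\ref{Lem: realise}.

For (iii), describe an element of $V(H)$ by a finite partition into cones, with a new prefix and a label in $H$ for each cone. Products, inverses and images under $\psi$ can be computed from such descriptions. The element is trivial if and only if all prefixes are unchanged and all labels are trivial. So the word problem of $V(H)$ is solvable. In $E$, the relations $gt=t\psi(g)$ and $t^{-1}g=\psi(g)t^{-1}$ bring every word to the form $t^agt^{-c}$ with $a,c\geqslant0$ and $g\in V(H)$. This is trivial if and only if $a=c$ and $g=1$. Thus $E$, and hence $E\times\ZZ$, has solvable word problem.
\end{proof}

So far we have not used the higher embedding theorems. We now quote them.

\begin{thm}\label{Thm: quoted}\leavevmode
\begin{itemize}
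\item[(i)] \textup{(\cite{OA1})} There is a group of type $\Fin$ containing every finitely presented group.
\item[(ii)] \textup{(\cite{OA2})} Every finitely generated group with solvable word problem embeds in a simple group of type $\Fin$.
\end{itemize}
\end{thm}

\begin{cor}\label{Cor: embeddings}\leavevmode
\begin{itemize}
\item[(i)] There is a single group of bounded type, with four cells in each dimension $n\geqslant4$, which contains every finitely presented group. A finitely generated group embeds in a group of bounded type if and only if it is recursively presented.
\item[(ii)] Every finitely generated group with solvable word problem embeds in a group of bounded type with solvable word problem, again with four cells in each dimension $n\geqslant4$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{Thm: main} to the group of Theorem~\ref{Thm: quoted}(i). Groups of bounded type are finitely presented, so the second sentence follows from Higman's theorem \cite{Hig}. For (ii), apply Theorem~\ref{Thm: main} to the group of Theorem~\ref{Thm: quoted}(ii). That group is finitely presented and simple, so it has solvable word problem \cite[IV.3]{LS}.
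\end{proof}

\begin{remark}
The order of growth in Corollary~\ref{Cor: embeddings} cannot be lowered. If a classifying space has no cell in some dimension, then its fundamental group has finite cohomological dimension and so is torsion-free. A group containing $\ZZ/2$ therefore needs at least one cell in every dimension. We do not know whether four is the least possible constant, nor whether $V$ itself is of bounded type.
\end{remark}

\begin{remark}
A group with a finite complete rewriting system has solvable word problem and a classifying space with at most exponentially many cells in each dimension \cite{Bro92}. By Corollary~\ref{Cor: embeddings}(ii), these two properties together impose nothing on finitely generated subgroups beyond solvability of the word problem. A counterexample to the embedding problem recalled in the Introduction would have to rest on some other consequence of complete rewriting.
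\end{remark}

\section*{Appendix A: Proof of Proposition~\ref{Prop: patch}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $Q^{(2)}$ and $Q^{(3)}$ be the two given resolutions. For $\ell=2,3$ choose comparison maps
\[u^{(\ell)}\colon P[1/\ell]\to Q^{(\ell)},\qquad v^{(\ell)}\colon Q^{(\ell)}\to P[1/\ell],\]
and put $\Phi^{(\ell)}=v^{(\ell)}u^{(\ell)}$. We use the same letters for the maps obtained by inverting $6$. The denominators of $\Phi^{(\ell)}_n$ may grow with $n$. We therefore combine the two maps with coefficients depending on $n$, and correct the result by a homotopy.

\medskip
\noindent\emph{Step 1: a homotopy that factors through the given resolutions.}
Work over $\ZZ[1/6]E$. The maps $v^{(2)}$ and $\Phi^{(3)}v^{(2)}$ are comparison maps between the same resolutions, and so are $\Phi^{(2)}$ and the identity. Hence there are homotopies $k$ and $k'$ with
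\[v^{(2)}-\Phi^{(3)}v^{(2)}=dk+kd,\qquad \Phi^{(2)}-1=dk'+k'd.\]
Put $h=ku^{(2)}+\Phi^{(3)}k'$. Then
\[\Phi^{(2)}-\Phi^{(3)}=(v^{(2)}-\Phi^{(3)}v^{(2)})u^{(2)}+\Phi^{(3)}(\Phi^{(2)}-1)=dh+hd.\]
All homotopies are taken to be zero in degree $-1$.

\medskip
\noindent\emph{Step 2: a family of chain lifts.}
For any integers $\lambda_0,\lambda_1,\dots$, put $c_0=0$ and $c_n=\lambda_{n-1}-\lambda_n$ for $n\geqslant1$. Let $\lambda h$ be the homotopy with components $\lambda_nh_n$, and define
\[\Phi=\Phi^{(3)}+d(\lambda h)+(\lambda h)d.\]
This is a chain lift of the identity on $P[1/6]$. By Step~1,
\[\Phi_n=\lambda_n\Phi^{(2)}_n+(1-\lambda_n)\Phi^{(3)}_n+c_nh_{n-1}d .\]
Since $u^{(2)}$ is a chain map, we have
\[h_{n-1}d=k_{n-1}d\,u^{(2)}_n+v^{(3)}_nu^{(3)}_nk'_{n-1}d.\]

Write $Q^{(\ell)}_n$ as a summand of $(\ZZ[1/\ell]E)^{s_n}$, with inclusion $\iota_\ell$ and projection $\pi_\ell$. Put
\begin{align*}
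A_n&=\iota_2u^{(2)}_n, & B_n&=v^{(2)}_n\pi_2, & C_n&=k_{n-1}d\,\pi_2,\\
A'_n&=\iota_3u^{(3)}_n, & B'_n&=v^{(3)}_n\pi_3, & C'_n&=A'_nk'_{n-1}d.
\end{align*}
These are maps between finitely generated free modules, so they are given by finite matrices. The entries of $A_n,B_n$ lie in $\ZZ[1/2]E$, those of $A'_n,B'_n$ in $\ZZ[1/3]E$, and those of $C_n,C'_n$ in $\ZZ[1/6]E$. None of them depends on the $\lambda_j$. The formulas above become
\begin{equation}\label{Eq: Phi}
\Phi_n=(\lambda_nB_n+c_nC_n)\,A_n+B'_n\,\big((1-\lambda_n)A'_n+c_nC'_n\big).
\end{equation}

\medskip
\noindent\emph{Step 3: clearing denominators.}
Choose integers $0\leqslant\nu_0\leqslant\nu_1\leqslant\cdots$ such that the matrices
\[2^{\nu_n}A_n,\quad 2^{\nu_n}B_n,\quad 3^{\nu_n}A'_n,\quad 3^{\nu_n}B'_n,\quad 6^{\nu_n}C_n,\quad 6^{\nu_n}C'_n\]
all have entries in $\ZZ E$. By the Chinese remainder theorem, choose $\lambda_n$ with
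\[\lambda_n\equiv0\pmod{2^{2\nu_{n+1}}},\qquad \lambda_n\equiv1\pmod{3^{2\nu_{n+1}}}.\]
Then $2^{2\nu_n}$ divides $\lambda_n$, $3^{2\nu_n}$ divides $1-\lambda_n$, and $6^{2\nu_n}$ divides $c_n$. Consequently the four matrices
\[2^{-\nu_n}(\lambda_nB_n+c_nC_n),\qquad 2^{\nu_n}A_n,\qquad 3^{\nu_n}B'_n,\qquad 3^{-\nu_n}\big((1-\lambda_n)A'_n+c_nC'_n\big)\]
have entries in $\ZZ E$. By \eqref{Eq: Phi}, $\Phi_n$ is the product of the first two plus the product of the last two.

Thus $\Phi$ preserves the subcomplex $P\subseteq P[1/6]$, and its restriction is a chain lift of the identity over $\ZZ E$. In degree $n$ it is a sum of two maps, each factoring through $(\ZZ E)^{s_n}$. It therefore factors through $(\ZZ E)^{2s_n}$. \qed

\end{document}
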